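\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}

\begin{document}

\title[Sharp $L^p$ growth by duality]{Sharp $L^p$ growth for a singular transport equation, by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Elgindi's theorem that a solution of $\partial_t f=H(\chi_{[0,1]}f)$ with bounded initial data can have $L^p$ norms of size $e^{cpt}$. We test the equation against one explicit positive function and apply H\"older's inequality. The resulting bound has explicit constants and holds for all time. We also show that, for the associated example with an incompressible velocity field, the growth is exponential in $\sqrt p$.
\end{abstract}

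\maketitle

\section{Background}

Many models in fluid mechanics contain an equation of the form
$$\partial_t\omega+u\cdot\nabla\omega=R(\omega),\qquad \operatorname{div}(u)=0,$$
with $R$ a singular integral operator. Transport preserves $L^p$ norms, and the norm of $R$ on $L^p$ is $O(p)$ for $p\geq2$. Hence
$$|\omega(t)|_{L^p}\leq e^{Cpt}|\omega_0|_{L^p}.$$
As $p\to\infty$ this is much weaker than the linear growth in $p$ allowed by $BMO$, so one would like to know whether it can be improved. An $L^\infty$ bound is false in general; see \cite{EM} and \cite{ES}. For a related linear equation with a sufficiently regular coefficient, Klainerman and Rodnianski \cite{KR} proved an $L^1$ estimate which loses only one logarithm.

Elgindi \cite{E} showed that exponential growth in $p$ does occur in a linear model with a discontinuous coefficient. (We refer throughout to the arXiv version of \cite{E}.) His proof, the only earlier one known to us, expands the solution in powers of $\log|x/(x-1)|$. It requires a recursion for the Hilbert transforms of these powers, bounds for the coefficients of the recursion, a bootstrap for an infinite system of ODEs, and a lower bound for the resulting series. The proof below needs none of these steps.

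\subsection{The main results}

Solutions are real valued, $\chi=\chi_{[0,1]}$, $q=p/(p-1)$, and
$$Hg(x)=\frac1\pi\,\mathrm{p.v.}\!\int_{\mathbb R}\frac{g(y)}{x-y}\,dy.$$
The model is
\begin{equation}\label{eq}
\partial_tf=H(\chi f),\qquad f(0)=f_0.
\end{equation}

We say that a seminormed space $X$ of tempered distributions is \emph{at the scaling of $L^\infty$} if the maps $g\mapsto g(b+\lambda\,\cdot)$, for $b\in\mathbb R$ and $0<\lambda\leq1$, are uniformly bounded on $X$, and $|\langle g,\psi\rangle|\leq C_\psi|g|_X$ whenever $\hat\psi\in C_c^\infty(\mathbb R\setminus\{0\})$. Examples are $L^\infty$, $BMO$, $\dot H^{1/2}$ and $\dot B^0_{\infty,\infty}$.

The following is \cite[Theorem 1.1]{E}, with the ranges of $p$ and $t$ made explicit.

\begin{thm}\label{main}
Let $2\leq p<\infty$.

(a) For $f_0\in L^p$, equation \eqref{eq} has a unique solution in $C^1([0,\infty);L^p)$, and
$$|f(t)|_{L^p}\leq |f_0|_{L^p}\,e^{pt}.$$

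(b) This is sharp. For $f_0=\chi\in L^1\cap L^\infty$,
\begin{equation}\label{explicit}
|f(t)|_{L^p}\geq\tfrac14\,e^{pt/8}
\end{equation}
for all $t\geq0$ if $p\geq8$, and for $0\leq t\leq1$ if $2\leq p\leq 8$. Moreover, for every $p_0>2$ there are $c,K>0$ such that
\begin{equation}\label{lower}
|f(t)|_{L^p}\geq|f_0|_{L^p}\,e^{cpt}
\end{equation}
for all $p\geq p_0$ and $t\geq K/p$.

(c) Equation \eqref{eq} is ill-posed in every space $X$ at the scaling of $L^\infty$, and in particular in $BMO$. More precisely, if $f_0=\chi$, or if $f_0\in C_c^\infty$ equals $1$ on $[0,1]$, then $f(t)\notin X$ for every $t>0$.
\end{thm}

In \cite{E}, inequality \eqref{lower} is stated without a range, and the argument there leads to a bound of the form \eqref{explicit} for small $t$. The next proposition, which is not used in proving the theorem, shows that our two restrictions in \eqref{lower} cannot be dropped for any fixed datum. It also shows that the restriction on $t$ disappears if the datum may depend on $p$.

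\begin{prop}\label{range}
(a) Let $p_0>2$, and let $c$ be the constant in \eqref{lower}. For each $p\geq p_0$ there is a nonzero $f_0\in L^1\cap L^\infty$ for which \eqref{lower} holds for all $t\geq0$.

(b) Fix any nonzero $f_0\in L^1\cap L^\infty$ and any $c>0$. Then \eqref{lower} fails when $p=2$ and $t$ is large. It also fails when $p$ is a large integer and $t=1/(6p)$.
\end{prop}

Our last result concerns the transport equation considered in \cite{E}.

\begin{thm}\label{transport}
Let $f(t,x,y)=e^yM(t,x)$, with $M\in C^1([0,\infty);L^2)$, solve
$$\partial_tf+\big(0,\chi(x)\big)\cdot\nabla_{x,y}f=H_xf,\qquad f(0,x,y)=e^y\chi(x).$$
Then for each $t>0$ and all sufficiently large $p$,
$$e^{t\sqrt p/3}\leq|M(t)|_{L^p}\leq e^{2t\sqrt p}.$$
\end{thm}

Thus this example grows faster than any power of $p$. However, the lower bound $e^{ct^2p}$ stated for it in \cite[Theorem 1.2]{E} cannot hold for large $p$.

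\subsection{The idea of the proof of Theorem \ref{main}}

We follow a single weighted average of the solution. For $0<\alpha<1$, let
$$\phi_\alpha(x)=x^{-\alpha}(1-x)^{\alpha-1}\ \text{ on }(0,1),\qquad \phi_\alpha=0\ \text{ elsewhere}.$$
This is an eigenfunction of the adjoint of $f\mapsto H(\chi f)$, so $\int f(t)\phi_\alpha$ grows exactly like $e^{t\cot(\pi\alpha)}$. When $\alpha=2/p$ and $p$ is large, the rate is of order $p$, while the $L^1$ and $L^q$ norms of $\phi_\alpha$ differ by a factor of at most $4$. H\"older's inequality then gives \eqref{explicit}.

The functions $\phi_\alpha$ are classical in the theory of the finite Hilbert transform. See Tricomi \cite[\S4.3]{T}, Koppelman and Pincus \cite{KP}, Widom \cite{W}, and the account in \cite[\S1]{COR}. In particular, Widom's description of the $L^p$ spectrum already implies that the solution operator of \eqref{eq} has norm at least $e^{t\cot(\pi/p)}$. Testing an evolution equation against a positive eigenfunction is also an old device, familiar from Kaplan's work on blow-up \cite{K}. What we add is the observation that this test applies to one fixed bounded datum, with a loss independent of $p$. We prove what we need about $\phi_\alpha$ directly and use no spectral theory.

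\section{The proof of Theorem \ref{main}}

We use the following standard facts. The principal value defining $H$ exists almost everywhere and gives a bounded operator on $L^p$ for $1<p<\infty$. It satisfies $H^2=-1$ and
\begin{equation}\label{skew}
\int (Hg)\,h=-\int g\,Hh\qquad(g\in L^p,\ h\in L^q).
\end{equation}
For $p\geq2$ its norm is $\cot(\pi/2p)\leq p$ \cite{P}. As in \cite{E}, only the order $O(p)$ matters.

Two lemmas are needed.

\begin{lemm}\label{eigen}
For $0<\alpha<1$ we have $\chi H\phi_\alpha=-\cot(\pi\alpha)\,\phi_\alpha$.
\end{lemm}

\begin{proof}
Fix $x\in(0,1)$ and substitute $r=\frac{x(1-y)}{y(1-x)}$, which decreases from $\infty$ to $0$ as $y$ runs over $(0,1)$. We have
$$r-1=\frac{x-y}{y(1-x)},\qquad \frac{dr}{r}=-\frac{dy}{y(1-y)},\qquad \phi_\alpha(y)=r^\alpha\,\frac{1-x}{1-y}\,\phi_\alpha(x).$$
A smooth change of variables with nonzero derivative preserves principal values, so
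$$\pi H\phi_\alpha(x)=\phi_\alpha(x)\ \mathrm{p.v.}\!\int_0^\infty\frac{r^{\alpha-1}}{r-1}\,dr .$$
This is Euler's integral. Replacing $r$ by $1/r$ on $(1,\infty)$ and expanding the geometric series, we find that it equals
$$-\int_0^1\frac{r^{\alpha-1}-r^{-\alpha}}{1-r}\,dr=-\sum_{n=0}^\infty\Big(\frac1{n+\alpha}-\frac1{n+1-\alpha}\Big)=-\pi\cot(\pi\alpha).$$
\end{proof}

\begin{lemm}\label{norms}
If $\frac1p<\alpha\leq\frac12$, then $\phi_\alpha\in L^q$ and
$$\frac{|\phi_\alpha|_{L^1}}{|\phi_\alpha|_{L^q}}\geq\frac12\Big(1-\frac1{\alpha p}\Big).$$
\end{lemm}

\begin{proof}
On $(0,1)$ we have
$$(1-x)^{\alpha-1}\leq\phi_\alpha=x\phi_\alpha+(1-x)\phi_\alpha\leq(1-x)^{\alpha-1}+x^{-\alpha},$$
and $x^{-\alpha}\leq x^{\alpha-1}$. Hence $|\phi_\alpha|_{L^1}\geq1/\alpha$ and
$$|\phi_\alpha|_{L^q}\leq2\Big(\int_0^1x^{(\alpha-1)q}\,dx\Big)^{1/q}=2\Big(\frac{1}{q(\alpha-1/p)}\Big)^{1/q}\leq\frac2{\alpha-1/p}.$$
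\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) The operator $Af=H(\chi f)$ has norm at most $p$ on $L^p$. So the unique solution is $f(t)=e^{tA}f_0$, and it obeys the stated bound.

\smallskip
(b) Fix $1<\theta<p_0/2$. For $p\geq p_0$, put $\alpha=\theta/p$, $\phi=\phi_\alpha$ and $\kappa=\cot(\pi\alpha)$. By \eqref{skew} and Lemma \ref{eigen},
\begin{equation}\label{key}
\frac d{dt}\int f\phi=\int H(\chi f)\,\phi=-\int f\,\chi H\phi=\kappa\int f\phi.
\end{equation}
H\"older's inequality therefore gives, for any $f_0\in L^p$,
\begin{equation}\label{holder}
|f(t)|_{L^p}\geq e^{\kappa t}\,\frac{\int f_0\phi}{|\phi|_{L^q}}.
\end{equation}
By convexity, $\tan(\pi\theta/p)\leq\frac{p_0}p\tan(\pi\theta/p_0)$. Thus $\kappa\geq2cp$, where $c=\frac1{2p_0}\cot(\pi\theta/p_0)>0$. If $f_0=1$ on $[0,1]$, then Lemma \ref{norms} yields
\begin{equation}\label{final}
|f(t)|_{L^p}\geq\frac12\Big(1-\frac1\theta\Big)e^{2cpt}\qquad(p\geq p_0,\ t\geq0).
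\end{equation}
Since $|\chi|_{L^p}=1$, this proves \eqref{lower} with $K=c^{-1}\log\frac{2\theta}{\theta-1}$. The choice $p_0=8$, $\theta=2$ gives \eqref{explicit} for $p\geq8$.

Finally, $\frac d{dt}|\chi f|_{L^2}^2=2\int\chi f\,H(\chi f)=0$ by \eqref{skew}. So $|f(t)|_{L^p}\geq|\chi f(t)|_{L^2}=1$, which gives \eqref{explicit} for $2\leq p\leq8$ and $t\leq1$.

\smallskip
(c) Fix $t>0$ and suppose that $g=f(t)\in X$. We show that $|g|_{L^p}\leq Cp$ for all $p\geq2$, which contradicts \eqref{final}.

Write $\delta_hv=v(\cdot+h)-v$, and let $Y$ be the Banach space with norm
$$|v|_Y=|v|_{L^2}+|v|_{L^4}+\sup_{h\neq0}|h|^{-1/4}|\delta_hv|_{L^2}.$$
The operator $H$ is bounded on $Y$, since it commutes with translations. So is multiplication by $\chi$, since $|\delta_h(\chi v)|_{L^2}\leq|\delta_hv|_{L^2}+|2h|^{1/4}|v|_{L^4}$. Hence $g=e^{tA}f_0\in Y$.

Take a Littlewood--Paley decomposition $g=\sum_{j\geq0}g_j$, in which $g_0\in L^2\cap L^\infty$ and
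$$g_j(x)=\int g(x+2^{-j}y)\psi(y)\,dy\quad(j\geq1),\qquad\hat\psi\in C_c^\infty(\mathbb R\setminus\{0\}).$$
Because $g\in X$, we have $|g_j|_{L^\infty}\leq C$. Because $g\in Y$ and $\int\psi=0$, we have $|g_j|_{L^2}\leq C2^{-j/4}$. Interpolating and summing, we get
$$|g|_{L^p}\leq C\sum_{j\geq0}2^{-j/(2p)}\leq C'p.$$
\end{proof}

\emph{Remark:} For $1<p<2$, part (a) holds with $e^{qt}$ in place of $e^{pt}$, by the same proof. No bound $e^{Cpt}$ can hold uniformly as $p\to1$. Indeed, if $1/q<\alpha<1/2$ and $f_0=\phi_{1-\alpha}\in L^p$, then $\chi f(t)=e^{t\cot(\pi\alpha)}f_0$ by Lemma \ref{eigen}.

\begin{proof}[Proof of Proposition \ref{range}]
(a) Keep $\phi$ and $\kappa\geq2cp$ as above. Let $g=\phi^{q-1}$, so that $g^{p-1}=\phi$ and $\int g\phi=|g|_{L^p}^p=|g|_{L^p}|\phi|_{L^q}$. We take $f_0=\min(g,N)$, which tends to $g$ in $L^p$ as $N\to\infty$. Along any nonzero solution,
$$\frac d{dt}\log|f|_{L^p}=\Lambda(f):=|f|_{L^p}^{-p}\int|f|^{p-2}f\,Af.$$
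The functional $\Lambda$ is continuous on $L^p\setminus\{0\}$, and $\Lambda(g)=\kappa$ by the computation in \eqref{key}. So there is $\delta>0$ such that $\Lambda(e^{tA}f_0)\geq\kappa/2$ for all $t\in[0,\delta]$ and all large $N$. This gives \eqref{lower} for $t\leq\delta$. For large $N$ we also have $\int f_0\phi\geq e^{-\kappa\delta/2}|f_0|_{L^p}|\phi|_{L^q}$, and then \eqref{holder} gives \eqref{lower} for $t\geq\delta$.

\smallskip
(b) We saw that $|\chi f|_{L^2}$ is conserved, and it equals $|\partial_tf|_{L^2}$. Hence $|f(t)|_{L^2}\leq(1+t)|f_0|_{L^2}$, which proves the first claim.

For the second, normalize $|f_0|_{L^\infty}=1$, let $p\geq2$ be an integer, and let $t=1/(6p)$. The function $w=f(t)-f_0=(e^{tA}-1)(\chi f_0)$ satisfies $|w|_{L^k}\leq e^{kt}-1\leq2kt$ for $2\leq k\leq p$. Expanding $(|f_0|+|w|)^p$ and using $\binom pk\leq(ep/k)^k$, we get
\begin{align*}
|f(t)|_{L^p}^p&\leq|f_0|_{L^1}+p|f_0|_{L^2}|w|_{L^2}+\sum_{k=2}^p\binom pk(2kt)^k\\
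&\leq|f_0|_{L^1}+|f_0|_{L^2}+\sum_{k=2}^\infty(e/3)^k.
\end{align*}
The right side is finite and independent of $p$. Thus $\limsup_{p\to\infty}|f(1/(6p))|_{L^p}\leq1$, while $|f_0|_{L^p}e^{cpt}\to e^{c/6}>1$.
\end{proof}

\section{Application to transport by a divergence-free velocity field}

We now prove Theorem \ref{transport}. Substituting $f=e^yM$ into the equation gives
$$\partial_tM=HM-\chi M,\qquad M(0)=\chi.$$

\emph{The upper bound.} Let $\sigma$ denote multiplication by $\chi-\frac12$, and put $B=H-\sigma$. Then $M(t)=e^{-t/2}e^{tB}\chi$. Since $H^2=-1$ and $\sigma^2=\frac14$,
$$B^2=-\tfrac34-H\sigma-\sigma H.$$
So for $p\geq2$, both $B$ and $B^2$ have norm at most $2p$ on $L^p$. Grouping the terms of the exponential series in pairs gives
$$|M(t)|_{L^p}\leq(1+2pt)\sum_{k=0}^\infty\frac{(2pt^2)^k}{(2k)!}\leq(1+2pt)\,e^{t\sqrt{2p}}.$$
For fixed $t>0$ and large $p$, this is at most $e^{2t\sqrt p}$.

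\smallskip
\emph{The lower bound.} Let $p\geq8$ and $\kappa=\cot(2\pi/p)\geq1$. Let $\phi$ be the multiple of $\phi_{1-2/p}(x)=\phi_{2/p}(1-x)$ with integral $1$. By Lemmas \ref{eigen} and \ref{norms}, $\chi H\phi=\kappa\phi$ and $|\phi|_{L^q}\leq4$. By \eqref{skew} and $H^2=-1$, the quantities $m=\int M\phi$ and $n=\int M\,H\phi$ satisfy
$$m'=-m-n,\qquad n'=(1-\kappa)m,\qquad m(0)=1,\quad n(0)=\kappa.$$
With $\nu=\sqrt{\kappa-3/4}$, it follows that
$$m(t)=e^{-t/2}\Big(\cosh(\nu t)-\frac{\kappa+1/2}{\nu}\sinh(\nu t)\Big).$$
For fixed $t>0$ and $p\to\infty$, we get $\log|m(t)|\sim\nu t\sim t\sqrt{p/(2\pi)}$. Since $|M(t)|_{L^p}\geq|m(t)|/4$ and $\sqrt{2\pi}<3$, the lower bound follows. \qed

\end{document}
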